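\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ua}{{\underline{a}}}
\newcommand{\ub}{{\underline{b}}}
\newcommand{\ue}{{\underline{e}}}
\newcommand{\uh}{{\underline{h}}}
\newcommand{\um}{{\underline{m}}}
\newcommand{\un}{{\underline{n}}}
\newcommand{\ur}{{\underline{r}}}
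\newcommand{\ut}{{\underline{t}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\uxi}{{\underline{\xi}}}
\newcommand{\ueta}{{\underline{\eta}}}
\newcommand{\uzero}{{\underline{0}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{subclaim}{Claim}[theorem]

\title{Distal Expansions of Modules and One-Based Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every complete theory of modules, over any ring, has a distal expansion. The same holds for all abelian structures, all one-based groups, and all uncountably categorical one-based theories, and hence for all totally categorical theories. This solves a problem of Chernikov and Starchenko for groups and for uncountably categorical theories. The proof adapts Chini's argument that a linear o-minimal theory with a generic endomorphism is distal. We construct a distal valued group that is large enough to contain a given abelian group, and we embed all pp-quotients of a module into it generically. As an application, a strongly minimal Zariski geometry has a distal expansion if and only if it interprets no infinite field of positive characteristic.
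\end{abstract}

\tableofcontents

\section{Introduction}

The starting point of this paper is \cite{Chi26}, where Chini proves, among other things, that a linear o-minimal expansion of an ordered group remains distal after a generic endomorphism has been added. There the order is given and the algebra is generic. We exchange these roles in order to find a distal expansion of an arbitrary module.

Distality was isolated by Simon in \cite{Sim13} to describe the NIP theories with no stable behavior. Real closed and $p$-adically closed fields are examples. Relations definable in a distal structure satisfy the strong Erd\H{o}s--Hajnal property and a strong regularity lemma \cite{CS18}, as well as a cutting lemma \cite{CGS20}. Such combinatorial conclusions are inherited by reducts, although distality is not. We say that a complete theory, or any of its models, \textit{has a distal expansion} if some model of the theory can be expanded to a distal structure. The complex field has one, whereas no structure interpreting an infinite field of positive characteristic does \cite{CS18}. Aschenbrenner, Chernikov, Gehret, and Ziegler asked in \cite{ACGZ22} which NIP structures have distal expansions.

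Among stable theories, the natural first case is that of one-based theories, which interpret no infinite fields and of which modules are the basic examples. Chernikov and Starchenko proved the strong Erd\H{o}s--Hajnal property for bipartite graphs definable in these theories, and asked whether every stable one-based theory has a distal expansion (Problem 6.6 in \cite{CS26}). We answer this question for groups and for uncountably categorical theories. We do not decide it for arbitrary one-based theories.

The closest earlier results concern particular groups with particular extra structure. Nell treated dense pairs of ordered vector spaces by ordering the quotient \cite{Nel19}, and Gehret and Nell treated Hamel bases using a valuation \cite{GN20}. Hahn products are used in \cite{ACGZ22} to obtain examples in characteristic $p$. Okura recently proved that every ordered abelian group has a distal expansion, by refining valuations until their ribs are finite \cite{Oku26}. Chini's theorem, which extends an example of Block Gorman, Caulfield, and Hieronymi \cite{BCH21}, yields distal expansions of certain $K[X]$-modules in characteristic $0$. In a setting without infinite groups, Onshuus and Simon constructed distal expansions of finitely homogeneous rosy NIP structures \cite{OS21}.

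Our main theorem places no restriction on the ring, on the torsion, or on the lattice of definable subgroups. An \textit{abelian structure} is a family of abelian groups with predicates for subgroups of their finite products.

\begin{theoremi}[Theorems \ref{thm_distal} and \ref{thm_acl}] \label{thmi_main}
Every abelian structure, and in particular every module, has an elementary extension that expands to a distal structure. The expansion can be chosen so that it does not change the algebraic closure.
\end{theoremi}

\noindent For instance, the infinite vector spaces over any division ring have a distal expansion with the exchange property. Combining Theorem \ref{thmi_main} with geometric stability theory gives the following.

\begin{theoremi} \label{thmi_onebased}
Let $T$ be a stable one-based theory.
\begin{enumerate}[(i)]
\item Every group interpretable in $T$, with its full induced structure, has a distal expansion (Theorem \ref{thm_groups}).
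\item If $T$ is uncountably categorical, then $T$ has a distal expansion. In particular, every totally categorical theory has one (Theorem \ref{thm_categorical}).
\end{enumerate}
\end{theoremi}

\begin{theoremi}[Corollary \ref{cor_zariski}]
Let $T$ be an uncountably categorical theory with a strongly minimal set that is a Zariski geometry. Then $T$ has a distal expansion if and only if it interprets no infinite field of positive characteristic.
\end{theoremi}

\noindent We take two ideas from \cite{Chi26}. The first is that genericity makes the joint values of linearly independent operators dense (Section 5.2 there). The second is the way distality is proved (Section 5.1 there): after subtracting its value at one fixed member of an indiscernible sequence, a partially defined additive term splits into a part that depends only on the sequence and a constant part.

Two obstacles arise for a general module. First, an order cannot be used, because every linear order on an infinite $\FF_2$-vector space produces the independence property \cite{SS12}. We replace the ordered vector space with a valued direct sum of circle groups, which handles all primes at once. This combines the valuations of \cite{ACGZ22} and \cite{Oku26} with the circle-valued characters used by Tran and Walsberg \cite{TW23}. Second, a module may have many finite definable subgroups and quotients, so that terms become finitely valued correspondences. We deal with this by measuring linear dependence modulo maps with finite image.

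\section{Preliminary Results}

Tuples are finite and are underlined. Languages may be many-sorted and of any size, except that categorical theories are assumed to be countable.

\subsection{The setting} \label{sec_setting}

An \textbf{abelian structure} $\cA$ has abelian groups as its sorts. Its language consists of the group operations and of relation symbols, each interpreted as a subgroup of a finite product of sorts. We view a module as an abelian structure by naming the graph of each scalar. A \textbf{pp-subgroup} is a subgroup defined without parameters by an existentially quantified conjunction of atomic formulas. We use the same letter for a pp-subgroup and for its interpretation in an elementary extension.

We call $\cA$ \textbf{closed} if every pp-subgroup $H$ of a finite product of sorts $\Pi$ is the kernel of a homomorphism from $\Pi$ to some sort, whose graph is a pp-subgroup. Any abelian structure becomes closed if we add all quotients $\Pi/H$ as sorts, together with the graphs of the quotient maps, and repeat this $\omega$ times. The result is part of $\cA^{\eq}$.

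We write $A^\oplus$ for the direct sum of all sorts of $\cA$. A \textbf{piece} is a subgroup of $A^\oplus$ that is the sum of finitely many sorts. Since a piece is a finite product of sorts, we may let variables range over pieces. Given pieces $E_1, \dots, E_k$, a tuple $\uz \in E_1 \times \dots \times E_k$, and $\un \in \ZZ^k$, we set
$$
\un \cdot \uz := n_1 z_1 + \dots + n_k z_k \in A^\oplus.
$$
The map $\uz \mapsto \un \cdot \uz$ takes values in the piece $E_1 + \dots + E_k$, and its graph is a pp-subgroup. We use the same dot notation in every abelian group.

\begin{definition}
Let $K$ be a pp-subgroup of a product of $k$ pieces. Its \textbf{relation lattice} is
$$
\Lambda_K := \{\un \in \ZZ^k : \un \cdot K \text{ is finite}\}.
$$
\end{definition}

\noindent This is a subgroup of $\ZZ^k$, and it is unchanged in elementary extensions.

\begin{lemma} \label{lem_free}
Let $K$ be as above. In some elementary extension of $\cA$, there is $\uh \in K$ such that $\un \cdot \uh = 0$ for all $\un \in \Lambda_K$ and $\un \cdot \uh \notin A^\oplus$ for all $\un \in \ZZ^k \setminus \Lambda_K$.
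\end{lemma}
\begin{proof}
Since $\Lambda_K$ is finitely generated, $K' := \{\uh \in K : \un \cdot \uh = 0 \text{ for all } \un \in \Lambda_K\}$ is a pp-subgroup of finite index in $K$. If $\un \notin \Lambda_K$, then $\un \cdot K'$ is therefore infinite. So, for each $c \in A^\oplus$, the set $\{\uh \in K' : \un \cdot \uh = c\}$ is empty or a coset of a subgroup of infinite index in $K'$. By Neumann's lemma \cite{Neu54}, no group is covered by finitely many cosets of subgroups of infinite index. Now apply compactness.
\end{proof}

\subsection{Distality}

\begin{definition}
A \textbf{test pair} consists of an indiscernible sequence $(\ua_i : i \in \QQ)$ and a tuple $\ub$ such that $(\ua_i : i \neq 0)$ is indiscernible over $\ub$. A complete theory is \textbf{distal} if, for every test pair, the whole sequence is indiscernible over $\ub$. A structure is distal if its theory is.
\end{definition}

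\noindent We also allow the index set $\QQ \cap (-1,1)$.

\begin{fact}[\cite{Sim13}; Section 1 of \cite{ACGZ22}] \label{fact_distal}
\leavevmode
\begin{enumerate}[(i)]
\item A complete theory is distal if and only if, for every test pair and every formula $\varphi(\ux;\uy)$, we have $\models \varphi(\ua_0;\ub)$ whenever $\models \varphi(\ua_i;\ub)$ for all $i \neq 0$.
\item O-minimal theories are distal, and distal theories are NIP.
\item Distality is unaffected by passing between $T$ and $T^{\eq}$, and by naming or forgetting constants.
\end{enumerate}
\end{fact}

\noindent It is immediate from the definition that distality passes to the structure induced on a $\varnothing$-definable set or on a collection of sorts, and to the disjoint union of two distal structures. We will often use that an infinite sequence indiscernible over $B$ is indiscernible over $\acl^{\eq}(B)$.

\section{A Universal Distal Group} \label{sec_D}

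Let $\TT := \RR/\ZZ$, and let $\Gamma$ be a dense linear order without endpoints. We write $D = D(\Gamma)$ for the group of finitely supported functions $\Gamma \to \TT$.

\begin{observation} \label{obs_universal}
The group $D(\Gamma)$ is divisible, and every abelian group embeds into $D(\Gamma)$ for all sufficiently large $\Gamma$.
\end{observation}
\begin{proof}
The first statement is clear. Every abelian group embeds into a direct sum of copies of $\QQ$ and of Pr\"ufer groups, and each of these summands embeds into $\TT$.
\end{proof}

\noindent For $\xi \in D \setminus \{0\}$, let $v(\xi)$ be the least element of the support of $\xi$, and let $\lc(\xi) := \xi(v(\xi))$. We put $v(0) := \infty$, $\lc(0) := 0$, and
$$
\rho(\xi) := (v(\xi), \lc(\xi)).
$$
We give $D$ the group topology in which the subgroups $\{\xi : v(\xi) > \gamma\}$, for $\gamma \in \Gamma$, form a neighborhood basis of $0$. The map $\rho$ is locally constant on $D \setminus \{0\}$.

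Let $\cR$ be the disjoint union of $(\Gamma \cup \{\infty\}, <)$ and $\TT$, where $\TT$ is identified with $[0,1)$ and carries the structure induced by $(\RR, 1, +, <)$. Both parts are induced on definable sets in o-minimal structures, so $\cR$ is distal.

\begin{definition} \label{def_rho_set}
A \textbf{$\rho$-set} is a set of the form
$$
\{\uxi \in D^k : \cR \models \Theta(\rho(\un_1 \cdot \uxi), \dots, \rho(\un_q \cdot \uxi))\},
$$
where $\un_1, \dots, \un_q \in \ZZ^k$ and $\Theta$ is a formula of $\cR$ without parameters. We let $\cD$ be the structure on $D$ with a predicate for each $\rho$-set.
\end{definition}

\noindent The $\rho$-sets are closed under Boolean operations and under preimages by integer matrices. Every equation $\un \cdot \uxi = 0$ defines a $\rho$-set.

\subsection{Quantifier Elimination}

The following argument works one coordinate at a time, in the manner of Feferman and Vaught \cite{FV59}.

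\begin{lemma} \label{lem_qe_D}
Projections of $\rho$-sets are $\rho$-sets. Hence the $\varnothing$-definable sets of $\cD$ are exactly the $\rho$-sets, and the image of a $\rho$-set under an integer matrix is a $\rho$-set.
\end{lemma}
\begin{proof}
We must eliminate the quantifier from $\exists \xi : \Theta(\rho(n_1\xi + \eta_1), \dots, \rho(n_q\xi + \eta_q))$, where $n_j \in \ZZ$ and the $\eta_j$ are integer combinations of the other variables. Quantifiers over $\cR$ are allowed in Definition \ref{def_rho_set}. It is therefore enough to express
\begin{align}
\exists \xi : \bigwedge\nolimits_{j=1}^q \rho(n_j \xi + \eta_j) = (\gamma_j, t_j) \label{eq_exists}
\end{align}
by a formula of $\cR$ in the $\gamma_j$, the $t_j$, and finitely many terms $\rho(\um \cdot \ueta)$ with $\um \in \ZZ^q$. We may assume that $t_j = 0$ exactly when $\gamma_j = \infty$, since otherwise (\ref{eq_exists}) fails. After splitting into finitely many cases, we may also assume that the sets $J_j := \{l : \gamma_l \geq \gamma_j\}$ are fixed.

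For $\delta \in \Gamma$, put $J(\delta) := \{j : \gamma_j \geq \delta\}$. Let $t_j(\delta)$ be $t_j$ if $\gamma_j = \delta$, and $0$ otherwise. An element $\xi$ witnesses (\ref{eq_exists}) if and only if, for every $\delta \in \Gamma$,
\begin{align}
n_j \xi(\delta) = t_j(\delta) - \eta_j(\delta) \quad \text{for all } j \in J(\delta). \label{eq_local}
\end{align}
For all but finitely many $\delta$, the system (\ref{eq_local}) is solved by $\xi(\delta) = 0$. So (\ref{eq_exists}) holds if and only if each of these systems has a solution in $\TT$.

For $J \subseteq \{1, \dots, q\}$, let $L_J$ be the group of all $\um \in \ZZ^q$ supported on $J$ with $\sum_j m_j n_j = 0$. As $\TT$ is divisible, every homomorphism from a subgroup of $\ZZ$ to $\TT$ extends to $\ZZ$. Hence (\ref{eq_local}) is solvable if and only if
\begin{align}
(\um \cdot \ueta)(\delta) = \um \cdot \ut(\delta) \quad \text{for all } \um \in L_{J(\delta)}. \label{eq_compatible}
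\end{align}
We claim that (\ref{eq_compatible}) holds for all $\delta$ if and only if, for all $j$ and all $\um \in L_{J_j}$,
\begin{align}
v(\um \cdot \ueta) \geq \gamma_j, \quad \text{and} \quad (\um \cdot \ueta)(\gamma_j) = \um \cdot \ut(\gamma_j) \text{ in case } \gamma_j < \infty. \label{eq_finite}
\end{align}
Note that $\um \cdot \ut(\delta) = 0$ whenever $\um \in L_{J_j}$ and $\delta < \gamma_j$. Since $L_{J_j} \subseteq L_{J(\delta)}$ for $\delta \leq \gamma_j$, the conditions (\ref{eq_compatible}) imply (\ref{eq_finite}). Conversely, fix $\delta$. If $J(\delta)$ is empty, there is nothing to prove. Otherwise, choose $j \in J(\delta)$ with $\gamma_j$ minimal, so that $J(\delta) = J_j$. Then (\ref{eq_compatible}) follows from the first half of (\ref{eq_finite}) if $\delta < \gamma_j$, and from the second half if $\delta = \gamma_j$.

It suffices to require (\ref{eq_finite}) for finitely many generators $\um$ of each $L_{J_j}$. Given that $v(\um \cdot \ueta) \geq \gamma_j$, the value $(\um \cdot \ueta)(\gamma_j)$ is $\lc(\um \cdot \ueta)$ if equality holds and $0$ otherwise. Thus (\ref{eq_finite}) has the required form.
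\end{proof}

\begin{lemma} \label{lem_open}
Every $\rho$-set is a finite union of sets $X \cap V$, where $X$ is an open $\rho$-set and $V$ is defined by finitely many equations $\un \cdot \uxi = 0$.
\end{lemma}
\begin{proof}
Use the notation of Definition \ref{def_rho_set}. For $J \subseteq \{1, \dots, q\}$, let $V_J$ be defined by $\un_j \cdot \uxi = 0$ for $j \in J$. Let $X_J$ be defined by $\un_j \cdot \uxi \neq 0$ for $j \notin J$, together with the condition obtained from $\Theta$ by putting $(\infty, 0)$ in place of $\rho(\un_j \cdot \uxi)$ for $j \in J$. The set $X_J$ is open because $\rho$ is locally constant away from $0$. The given set is $\bigcup_J (X_J \cap V_J)$.
\end{proof}

\subsection{Distality}

\begin{lemma} \label{lem_D_distal}
The structure $\cD$ is distal.
\end{lemma}
\begin{proof}
Work in a sufficiently saturated elementary extension of $(\cD, \cR, \rho)$, and let $(\ua_i : i \in \QQ)$ and $\ub$ be a test pair in the language of $\cD$. By Lemma \ref{lem_qe_D}, a formula $\varphi(\ua_i;\ub)$ has the form
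$$
\Theta(\rho(s_{1,i} + e_1), \dots, \rho(s_{q,i} + e_q)),
$$
where $s_{j,i}$ is a fixed integer combination of the entries of $\ua_i$, and $e_j$ is an integer combination of the entries of $\ub$. Suppose that it holds for all $i \neq 0$.

For each $j$, the sequence $(v(s_{j,i} + e_j) : i \neq 0)$ is indiscernible in a linear order, so it is constant or strictly monotone. We can therefore choose $\epsilon_j \in \{-1, 1\}$ such that $c_j := s_{j,\epsilon_j} + e_j$ satisfies
\begin{align}
v(s_{j,i} + e_j) \leq v(c_j) \quad \text{for } 0 < |i| < 1. \label{eq_nocancel}
\end{align}
Put $u_{j,i} := s_{j,i} - s_{j,\epsilon_j}$, so that $s_{j,i} + e_j = u_{j,i} + c_j$.

Say that a pair $(u,c)$ \textit{cancels} if $v(u) = v(c) < \infty$ and $\lc(u) + \lc(c) = 0$. In that case, $v(u+c) > v(c)$. If the pair does not cancel, then $\rho(u+c)$ equals $\rho(u)$, $\rho(c)$, or $(v(u), \lc(u) + \lc(c))$, according as $v(u)$ is less than, greater than, or equal to $v(c)$. Hence the statement ``no pair $(u_{j,i}, c_j)$ cancels, and $\varphi(\ua_i;\ub)$ holds'' is expressed by a formula $\Theta'(\ur_i; \ur)$ of $\cR$, where
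$$
\ur_i := (\rho(u_{j,i}) : 1 \leq j \leq q) \quad \text{and} \quad \ur := (\rho(c_j) : 1 \leq j \leq q).
$$
By (\ref{eq_nocancel}), this formula holds for $0 < |i| < 1$.

The sequence $(\ua_i : |i| < 1)$ is indiscernible over $\ua_{-1}\ua_1$, and $(\ua_i : 0 < |i| < 1)$ is indiscernible over $\ua_{-1}\ua_1\ub$. So $(\ur_i : |i| < 1)$ and $\ur$ form a test pair in $\cR$. Since $\cR$ is distal, $\Theta'(\ur_0;\ur)$ holds, and hence so does $\varphi(\ua_0;\ub)$.
\end{proof}

\section{The Abelian Case} \label{sec_abelian}

We now prove Theorem \ref{thmi_main}. By Section \ref{sec_setting}, we may assume that $\cA$ is closed: at the end, we take the structure induced on the original sorts.

\subsection{Generic Embeddings}

For a subgroup $\Lambda \leq \ZZ^k$, set $\Lambda^\perp := \{\uxi \in D^k : \un \cdot \uxi = 0 \text{ for all } \un \in \Lambda\}$. We apply homomorphisms to tuples entry by entry.

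\begin{definition} \label{def_generic}
An injective homomorphism $\lambda \colon A^\oplus \to D(\Gamma)$ is \textbf{generic} if, for every pp-subgroup $K$ of a product of pieces, the closure of $\lambda(K)$ contains $\Lambda_K^\perp$.
\end{definition}

\begin{lemma} \label{lem_generic}
Some elementary extension of $\cA$ has a generic embedding into some $D(\Gamma)$.
\end{lemma}
\begin{proof}
We construct an elementary chain $(\cA_m : m \in \omega)$, dense orders $\Gamma_m$ without endpoints, each an initial segment of the next, and an increasing chain of embeddings $\lambda_m \colon A_m^\oplus \to D(\Gamma_m)$. Put $\cA_0 := \cA$, and obtain $\Gamma_0$ and $\lambda_0$ from Observation \ref{obs_universal}.

Suppose that stage $m$ is complete. Well-order all pairs $(K, \uxi)$, where $K$ is a pp-subgroup of a product of pieces and $\uxi \in \Lambda_K^\perp$ has its entries in $D(\Gamma_m)$. Apply Lemma \ref{lem_free} once for each pair, always over the structure built so far, to get tuples $\uh_{K,\uxi} \in K$. Let $\cA_{m+1}$ be the union of the resulting elementary chain.

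The entries of $\uh_{K,\uxi}$ generate a group whose relations are exactly $\Lambda_K$. The sum of $A_m^\oplus$ and all these groups is direct. So $\lambda_m$ extends to a homomorphism on this sum that sends each $\uh_{K,\uxi}$ to $\uxi$. As $D(\Gamma_m)$ is divisible, it extends further to a homomorphism $\alpha \colon A_{m+1}^\oplus \to D(\Gamma_m)$. By Observation \ref{obs_universal}, there are also a dense order $\Delta$ without endpoints and a homomorphism $\beta \colon A_{m+1}^\oplus \to D(\Delta)$ with kernel $A_m^\oplus$. Let $\Gamma_{m+1}$ be $\Gamma_m$ followed by $\Delta$, and set
$$
\lambda_{m+1} := \alpha + \beta \colon A_{m+1}^\oplus \to D(\Gamma_m) \oplus D(\Delta) = D(\Gamma_{m+1}).
$$
This map extends $\lambda_m$. Its kernel lies in $A_m^\oplus$, so it is injective. Moreover, $\lambda_{m+1}(\uh_{K,\uxi})$ agrees with $\uxi$ on $\Gamma_m$.

Take unions over all $m$, and call the resulting embedding $\lambda$. Given $\uxi \in \Lambda_K^\perp$ and $\gamma \in \Gamma$, choose $m$ such that $\Gamma_m$ contains $\gamma$ and the support of $\uxi$. The tuple $\uh_{K,\uxi}$ chosen at the next stage lies in $K$, and every entry of $\lambda(\uh_{K,\uxi}) - \uxi$ has valuation greater than $\gamma$.
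\end{proof}

\noindent From now on, we replace $\cA$ with this elementary extension and fix a generic embedding $\lambda$. We let $\cA^\lambda$ be the expansion of $\cA$ by a predicate for
$$
\{\uz \in E_1 \times \dots \times E_k : \lambda(\uz) \in X\}
$$
for all pieces $E_1, \dots, E_k$ and all $\rho$-sets $X \subseteq D^k$. Note that $D$ is not a sort of $\cA^\lambda$.

\subsection{Definable Sets}

\begin{definition}
A \textbf{basic set} is a set of the form
$$
B(H,X) := \{\uy : \exists \uz \; ((\uy,\uz) \in H \wedge \lambda(\uz) \in X)\},
$$
where $H$ is a pp-subgroup, $\uz$ is a possibly empty tuple of variables ranging over pieces, and $X$ is a $\rho$-set. We call this presentation \textbf{finite} if the group $H_0 := \{\uz : (\uzero,\uz) \in H\}$ is finite. Let $\cB$ be the class of finite unions of basic sets with finite presentations.
\end{definition}

\begin{observation} \label{obs_open_basic}
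Every basic set is a finite union of basic sets $B(H,X)$ with $X$ open.
\end{observation}
\begin{proof}
Apply Lemma \ref{lem_open}. As $\lambda$ is injective, an equation $\un \cdot \lambda(\uz) = 0$ is equivalent to the pp-condition $\un \cdot \uz = 0$, which can be added to the definition of $H$.
\end{proof}

\noindent Genericity enters the description of the definable sets through the next lemma.

\begin{lemma} \label{lem_basic}
Every basic set belongs to $\cB$.
\end{lemma}
\begin{proof}
It is enough to consider $B(H,X)$ with $X$ open. Put $K := H_0$, and let $P$ be an integer matrix whose rows generate $\Lambda_K$. The group
$$
H^* := \{(\uy, P\uz) : (\uy,\uz) \in H\}
$$
is a pp-subgroup, and $H^*_0 = P(K)$ is finite by the definition of $\Lambda_K$. The set $X^* := P(X)$ is a $\rho$-set by Lemma \ref{lem_qe_D}. We show that $B(H,X) = B(H^*,X^*)$.

The inclusion from left to right holds because $\lambda$ commutes with $P$. Conversely, let $\uy \in B(H^*,X^*)$. There are $\uz$ with $(\uy,\uz) \in H$ and $\uxi \in X$ such that $P\uxi = \lambda(P\uz) = P\lambda(\uz)$. Thus $\uxi - \lambda(\uz)$ lies in $\Lambda_K^\perp$, and $X - \lambda(\uz)$ is an open neighborhood of this point. By genericity, that neighborhood contains $\lambda(\uh)$ for some $\uh \in K$. Now $(\uy, \uz + \uh) \in H$ and $\lambda(\uz + \uh) \in X$, so $\uy \in B(H,X)$.
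\end{proof}

\begin{theorem} \label{thm_qe}
Every $\varnothing$-definable set of $\cA^\lambda$ belongs to $\cB$.
\end{theorem}
\begin{proof}
An atomic formula of $\cA$ defines a basic set with $\uz$ empty. One of the new predicates, applied to a tuple of terms, defines a basic set in which $H$ is the graph of these terms. Intersections and projections of basic sets are basic. By Lemma \ref{lem_basic}, it remains to show that the complement of $B(H,X)$ is a finite union of basic sets when $e := |H_0|$ is finite.

Let $H'$ be the projection of $H$ to the $\uy$-coordinates. Since $\cA$ is closed, $H'$ is the kernel of a homomorphism $f$ into a sort, whose graph is a pp-subgroup. The fiber of $H$ over each point of $H'$ has exactly $e$ elements. So $\uy \notin B(H,X)$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda(f(\uy)) \neq 0$.
\item There are $\uz_1, \dots, \uz_e$ with $(\uy,\uz_j) \in H$ for all $j$, such that $\lambda(\uz_1), \dots, \lambda(\uz_e)$ are pairwise distinct and lie outside $X$.
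\end{enumerate}
Both conditions define basic sets.
\end{proof}

\subsection{Distality}

The decomposition $\uz_i = \uw_i + \uz_1$ below is the splitting of terms from Section 5.1 of \cite{Chi26}, applied to a finitely valued correspondence.

\begin{theorem} \label{thm_distal}
The structure $\cA^\lambda$ is distal.
\end{theorem}
\begin{proof}
Work in a sufficiently saturated elementary extension of the structure consisting of $\cA$, $\cD$, and the restrictions of $\lambda$ to the sorts. For tuples in the sorts of $\cA$, types, indiscernibility, and $\acl$ refer to the language of $\cA^\lambda$ only. By Lemma \ref{lem_qe_D}, the type of such a tuple determines the $\cD$-type of its image under $\lambda$.

Let $(\ua_i : i \in \QQ)$ and $\ub$ be a test pair, and suppose that $\varphi(\ua_i;\ub)$ holds for all $i \neq 0$. By Theorem \ref{thm_qe} and indiscernibility over $\ub$, we may assume that $\varphi$ defines a basic set $B(H,X)$ with $H_0$ finite. For $i \neq 0$, choose $\uz_i$ with
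$$
(\ua_i, \ub, \uz_i) \in H \quad \text{and} \quad \lambda(\uz_i) \in X.
$$
By Ramsey's theorem and saturation, we can choose these tuples so that $(\ua_i\uz_i : i \neq 0)$ is indiscernible over $\ub$. For $0 < |i| < 1$, put $\uw_i := \uz_i - \uz_1$. As $H$ is a group,
\begin{align}
(\ua_i - \ua_1, \uzero, \uw_i) \in H. \label{eq_split}
\end{align}
Since $H_0$ is finite, this gives $\uw_i \in \acl(\ua_i\ua_1)$. Also, the sequence $(\ua_i\uw_i : 0 < |i| < 1)$ is indiscernible over $\ua_1\uz_1$.

\begin{subclaim}
There is $\uw_0$ such that $(\ua_i\uw_i : |i| < 1)$ is indiscernible over $\ua_1$.
\end{subclaim}
\begin{proof}
By compactness, some pair $\ua'\uw'$ can be inserted at position $0$ of $(\ua_i\uw_i : 0 < |i| < 1)$ so that the sequence stays indiscernible over $\ua_1$. Let
$$
C := \acl(\ua_1, (\ua_i : 0 < |i| < 1)).
$$
We show that $\ua'$ and $\ua_0$ have the same type over $C$. Let $F$ be a non-empty finite set of indices $i$ with $0 < |i| < 1$, and let $\epsilon := \min\{|i| : i \in F\}$. The sequence $(\ua_i : 0 < i < \epsilon)$, preceded by either $\ua_0$ or $\ua'$, is indiscernible over $\ua_1(\ua_i : i \in F)$, and hence over the algebraic closure of this tuple. Over that algebraic closure, both $\ua_0$ and $\ua'$ therefore have the type of $\ua_{\epsilon/2}$. As $F$ was arbitrary, they have the same type over $C$.

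Choose $\uw_0$ such that $\ua_0\uw_0$ and $\ua'\uw'$ have the same type over $C$. This works because $C$ contains $\ua_1$ and all $\ua_i\uw_i$ with $0 < |i| < 1$.
\end{proof}

\noindent By the claim, (\ref{eq_split}) also holds for $i = 0$. So $\uz_0 := \uw_0 + \uz_1$ satisfies $(\ua_0, \ub, \uz_0) \in H$. The claim also shows that $(\lambda(\uw_i) : |i| < 1)$ and $\lambda(\uz_1)$ form a test pair in $\cD$. For $0 < |i| < 1$, we have $\lambda(\uw_i) + \lambda(\uz_1) = \lambda(\uz_i) \in X$. Lemma \ref{lem_D_distal} now gives $\lambda(\uz_0) \in X$. Hence $\varphi(\ua_0;\ub)$ holds, and Fact \ref{fact_distal}(i) applies.
\end{proof}

\subsection{The Algebraic Closure}

\begin{theorem} \label{thm_acl}
In every model of the theory of $\cA^\lambda$, the algebraic closure coincides with the algebraic closure in the language of $\cA$.
\end{theorem}
\begin{proof}
Let $b$ be algebraic over $\ua$ in the language of $\cA^\lambda$. By Theorem \ref{thm_qe} and Observation \ref{obs_open_basic}, there is a basic set $B(H,X)$ in variables $(x,\uy)$, with $X$ open, whose fiber over $\ua$ is finite and contains $b$. Put $K := \{(x,\uz) : (x,\uzero,\uz) \in H\}$. If the projection of $K$ to the $x$-coordinate is finite, then the formula $\exists \uz : (x,\ua,\uz) \in H$ is algebraic, and we are done.

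Suppose that this projection is infinite. We show that every non-empty fiber of $B(H,X)$ in $\cA^\lambda$ is infinite. This passes to all models of the theory and gives a contradiction.

Let $k := |\uz|$. By assumption, $(1,0,\dots,0) \notin \Lambda_K$. Characters separate the points of $\ZZ^{1+k}/\Lambda_K$, so there is $\ut \in \TT^{1+k}$ with non-zero first entry such that $\un \cdot \ut = 0$ for all $\un \in \Lambda_K$. For $\delta \in \Gamma$, the tuple in $D^{1+k}$ with value $\ut$ at $\delta$ and value $\uzero$ elsewhere lies in $\Lambda_K^\perp$. Approximating it, we find $\uh_\delta \in K$ such that all entries of $\lambda(\uh_\delta)$ have valuation at least $\delta$, and the first entry has valuation exactly $\delta$.

Now suppose that $(x,\uy,\uz) \in H$ and $\lambda(\uz) \in X$. As $X$ is open, both conditions persist when $(x,\uz)$ is replaced with $(x,\uz) + \uh_\delta$ for sufficiently large $\delta$. The first entries of these tuples are pairwise distinct, so the fiber over $\uy$ is infinite.
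\end{proof}

\noindent This completes the proof of Theorem \ref{thmi_main}.

\section{The One-Based Case}

Recall that a stable theory is \textbf{one-based} if any two sets $B$ and $C$ are independent over $\acl^{\eq}(B) \cap \acl^{\eq}(C)$. We refer to \cite{Pil96} for background.

\subsection{Groups}

\begin{fact}[\cite{HP87}] \label{fact_HP}
Let $G$ be a group interpretable in a sufficiently saturated model of a stable one-based theory. Then $G$ has a definable abelian subgroup of finite index, and every definable subset of $G^n$ is a finite Boolean combination of cosets of definable subgroups. Here parameters are allowed.
\end{fact}

\begin{theorem} \label{thm_groups}
Every group interpretable in a stable one-based theory, with its full induced structure, has a distal expansion.
\end{theorem}
\begin{proof}
We may assume that $G$ is infinite and as in Fact \ref{fact_HP}. Let $A \leq G$ be a definable abelian subgroup of finite index. Let $\cA$ be the abelian structure on $A$ with a predicate for every subgroup of every $A^n$ that is definable with parameters. The intersection of $A^n$ with a coset of a definable subgroup of $G^n$ is empty or a coset of a definable subgroup of $A^n$. So every definable subset of $A^n$ is definable in $\cA$ with parameters.

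Using coset representatives, identify $G$ definably with $A \times F$ for a finite set $F \subseteq A$. Every relation of $G$ is then definable in $\cA$ with parameters from $A$. By Theorem \ref{thmi_main}, some $\cA' \succ \cA$ expands to a distal structure, which remains distal after the elements of $A$ are named. The same formulas define an elementary extension of $G$ on $A' \times F$, and the structure induced on this set is a distal expansion of it.
\end{proof}

\subsection{Trivial Strongly Minimal Sets}

For trivial strongly minimal sets, a generic linear order is enough. This is probably folklore, but we need it below and include a proof.

\begin{fact}[\cite{Las13}] \label{fact_Las}
In a trivial strongly minimal structure, every definable relation is a Boolean combination of relations $Q$, definable with parameters and applied to subtuples of the variables, such that the number of tuples of $Q$ containing any one element is bounded.
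\end{fact}

\begin{lemma} \label{lem_trivial}
Every trivial strongly minimal structure has a distal expansion.
\end{lemma}
\begin{proof}
Let $Y$ be the universe. Let $\cY$ be the structure on $Y$ that names all elements, all subsets, and all permutations of $Y$. Suppose that $Q \subseteq Y^k$ is as in Fact \ref{fact_Las}. A greedy coloring partitions $Q$ into finitely many classes, each consisting of pairwise disjoint tuples. Each class has the form $\{(x, g_2x, \dots, g_kx) : x \in U\}$, where $g_j$ swaps the first and the $j$-th entry of every tuple in the class. So the given structure is a reduct of $\cY$.

Call $(U, g_1, \dots, g_k)$ \textit{admissible} if $U \subseteq Y$ is infinite and $g_1x, \dots, g_kx$ are pairwise distinct for all $x \in U$. There are an elementary extension $\cY' \succ \cY$ and a linear order on $Y'$ with the following property: for every admissible tuple and all $c_j < d_j$ in $Y' \cup \{\pm\infty\}$, some $x$ in the interpretation of $U$ satisfies $c_j < g_jx < d_j$ for all $j$. Indeed, to meet one such requirement, take a new element $x$ of $U$ in an elementary extension. The elements $g_jx$ are new and distinct, so the order can be extended as required. A chain argument meets all requirements. The resulting order is dense and has no endpoints.

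The structure $(\cY', <)$ has quantifier elimination. To see this, consider $\exists x : \psi$, where $\psi$ is a conjunction of literals. We may assume that $\psi$ consistently specifies the order type of all terms occurring in it. If $\psi$ equates some $gx$ with a term not involving $x$, we substitute. Otherwise, the unary predicates applied to terms in $x$, together with the equations and inequations among those terms, say that $x \in U$ for some $U \subseteq Y$. If $U$ is finite, we substitute its elements. If $U$ is infinite, it forms an admissible tuple with one permutation for each class of equated terms in $x$. By the choice of the order, $\exists x : \psi$ is then equivalent to the part of $\psi$ not involving $x$.

Finally, take a test pair in a model of the theory of $(\cY',<)$. Unary predicates are constant along the sequence. Applying finitely many permutations to all entries gives a test pair in a dense linear order, which is distal. By quantifier elimination, $(\cY', <)$ is distal.
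\end{proof}

\subsection{Uncountably Categorical Theories}

We pass from a definable set to the whole theory by means of the following results.

\begin{fact} \label{fact_transfer}
Let $M$ be an NIP structure, and let $Y$ be a $\varnothing$-definable set.
\begin{enumerate}[(i)]
\item (Section 2 of \cite{JS20}; see also \cite{CSi15}.) Suppose that $Y$ is stably embedded, and let $\cY'$ be an NIP expansion of the structure induced on $Y$. Then the corresponding expansion of $M$ is NIP. In it, $Y$ is stably embedded with induced structure $\cY'$.
\item (Section 1.3 of \cite{ACGZ22}.) Suppose that the structure induced on $Y$ is distal. For every test pair in which $\ub$ is a tuple from $Y$, the whole sequence is indiscernible over $\ub$.
\end{enumerate}
\end{fact}

\begin{remark} \label{rem_algebraic}
In the situation of (ii), suppose that every element of a monster model is algebraic over $Y$. Then $M$ is distal (compare Section 1.3 of \cite{ACGZ22}).
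\end{remark}
\begin{proof}
Given a test pair, choose a tuple $\ue$ from $Y$ with $\ub \in \acl(\ue)$. By Ramsey's theorem, we can replace $\ue$ with a conjugate over $\ub$ so that $(\ua_i : i \neq 0)$ is indiscernible over $\ue$. The whole sequence is then indiscernible over $\ue$, and hence over $\acl(\ue)$.
\end{proof}

\begin{definition}
Let $T$ be stable, and let $Y$ be $\varnothing$-definable in a monster model of $T^{\eq}$. We say that $T$ is \textbf{analyzable in $Y$} if, for every tuple $\ub$, there are $e_1, \dots, e_n \in \acl^{\eq}(\ub)$ such that
\begin{enumerate}[(i)]
\item $\ub \in \acl^{\eq}(e_1, \dots, e_n)$; and
\item each $e_j$ lies in a set $Z_j$ that is definable over $e_1, \dots, e_{j-1}$ and contained in $\acl^{\eq}(Y \cup C_j)$ for some finite set $C_j$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem_analyzable}
Suppose that $T$ is stable and analyzable in $Y$. If the structure induced on $Y$ has a distal expansion, then so does $T$.
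\end{lemma}
\begin{proof}
By Robinson's joint consistency theorem, there is a model of $T^{\eq}$ in which the structure induced on $Y$ expands to a distal structure $\cY'$. Let $T'$ be the theory of the corresponding expansion of this model. Definable sets in stable theories are stably embedded. So, by Fact \ref{fact_transfer}(i), $T'$ is NIP, and $Y$ is stably embedded in $T'$ with distal induced structure.

Let $(\ua_i : i \in \QQ)$ and $\ub$ be a test pair in $T'$, and choose $e_1, \dots, e_n$ for $\ub$ as in the definition. We show by induction on $j$ that the whole sequence is indiscernible over $e_1, \dots, e_j$. Put $B := \{e_1, \dots, e_{j-1}\}$ and $W := Y \cup Z_j$, and let $\cW$ be the structure induced on $W$ by $T'$ over $B$.

\begin{subclaim}
The structure $\cW$ is distal.
\end{subclaim}
\begin{proof}
By compactness, there is a relation $Q \subseteq Y^m \times Z_j$, definable in $T^{\eq}$ with parameters, whose fibers over $Y^m$ are finite and cover $Z_j$. As $T$ is stable, $Q$ is definable over $B$ and finitely many elements of $W$. Name these elements in $\cW$. The resulting structure is NIP, and all its elements are algebraic over $Y$. Since $Y$ is stably embedded in $T'$, the structure now induced on $Y$ is obtained from a distal structure by naming canonical parameters, so it is distal. Remark \ref{rem_algebraic} and Fact \ref{fact_distal}(iii) give the claim.
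\end{proof}

\noindent The whole sequence is indiscernible over $B$ by induction. The sequence $(\ua_i : i \neq 0)$ is indiscernible over $\acl^{\eq}(\ub)$, which contains $B$ and $e_j$. Applying Fact \ref{fact_transfer}(ii) to $W$, with $B$ named, completes the induction step. At the end, the sequence is indiscernible over $\acl^{\eq}(e_1, \dots, e_n)$, which contains $\ub$. Hence $T'$ is distal.
\end{proof}

\begin{fact} \label{fact_categorical}
Let $T$ be uncountably categorical.
\begin{enumerate}[(i)]
\item $T$ is analyzable in every infinite $\varnothing$-definable set of $T^{\eq}$. It has a strongly minimal set definable with parameters, and $T$ is one-based if and only if this set is locally modular (see \cite{Pil96}).
\item If this set is locally modular and non-trivial, then $T$ interprets an infinite group \cite{Hru87}.
\item If $T$ is totally categorical, then it is one-based, by theorems of Zilber and of Cherlin, Harrington, and Lachlan (see \cite{CHL85} and \cite{Pil96}).
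\end{enumerate}
\end{fact}

\begin{theorem} \label{thm_categorical}
Every uncountably categorical one-based theory has a distal expansion. In particular, this holds for totally categorical theories and for locally modular strongly minimal theories in a countable language.
\end{theorem}
\begin{proof}
By Fact \ref{fact_categorical}, after naming finitely many parameters, $T^{\eq}$ has an infinite $\varnothing$-definable set $Y$ that is either a trivial strongly minimal set or a group. The structure induced on $Y$ has a distal expansion by Lemma \ref{lem_trivial} or Theorem \ref{thm_groups}, respectively. The theory with the parameters named is still uncountably categorical, so it is analyzable in $Y$. Now apply Lemma \ref{lem_analyzable}.
\end{proof}

\noindent We end with Zariski geometries, by which we mean the one-dimensional ones of \cite{HZ96}.

\begin{fact}[\cite{HZ96}] \label{fact_HZ}
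A Zariski geometry that is not locally modular interprets an algebraically closed field $F$ such that every definable subset of every $F^n$ is constructible.
\end{fact}

\begin{corollary} \label{cor_zariski}
Let $T$ be uncountably categorical, and suppose that one of its strongly minimal sets, with the induced structure, is a Zariski geometry. Then $T$ has a distal expansion if and only if it interprets no infinite field of positive characteristic.
\end{corollary}
\begin{proof}
No distal structure interprets an infinite field of positive characteristic \cite{CS18}, which gives one direction. Suppose that $T$ interprets no such field. If the strongly minimal set is locally modular, then Theorem \ref{thm_categorical} applies. Otherwise, the field $F$ from Fact \ref{fact_HZ} has characteristic $0$. Name the finitely many parameters needed to define it. The structure induced on $F$ is interpretable with parameters in a real closed field, so it has a distal expansion. Since $T$ is analyzable in $F$, Lemma \ref{lem_analyzable} finishes the proof.
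\end{proof}

\end{document}
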